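\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}

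\begin{document}

\title[Motivic Series of Stable Pairs]{Motivic Series of Stable Pairs: Stabilization and Irrationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generating series of the classes of the moduli spaces of stable pairs on a smooth projective threefold in the Grothendieck ring of varieties. We prove that this series is not rational for $\PP^3$ in degree $7$, and more generally for seven times the class of a line on any threefold containing one. In fact the series of weight polynomials is not algebraic. The proof shows that the normalized weight polynomials converge to an explicit Euler product, which is transcendental.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective threefold and let $\beta\in H_2(X,\ZZ)$. Pandharipande and Thomas \cite{PT} count curves on $X$ using the moduli spaces $P_n(X,\beta)$ of stable pairs, and they conjectured that the resulting generating series in $n$ are rational functions. For Calabi--Yau threefolds this was proved by Bridgeland \cite{Br}. Toda \cite{To} had earlier shown that on these threefolds the series of topological Euler characteristics of the $P_n(X,\beta)$ is rational too. Rationality with descendent insertions is known for toric threefolds \cite{PP}, for Fano threefolds \cite{KM} and for superpositive classes \cite{AJ}.

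This paper is about the motivic form of the rationality problem. \emph{Is the series}
\[
Z^{\rm mot}_{X,\beta}(t)=\sum_n\,[P_n(X,\beta)]\,t^n\ \in\ K_0(\mathrm{Var}_\CC)(\!(t)\!)
\]
\emph{a rational function?} The answer is yes for pairs on a fixed smooth curve, by Kapranov \cite{Ka}. It is also yes for pairs on a fixed reduced Gorenstein curve, by the theorem of Bejleri, Ranganathan and Vakil on Hilbert zeta functions \cite{BRV}. They single out generically non-reduced curves as the next case to understand. On a threefold, the moduli spaces in a multiple class contain all the non-reduced structures at once. We have not found the question recorded as a formal conjecture, and we know of no earlier answer for $\PP^3$ or for the quintic threefold.

We show that the answer is no. Write $w(Y)\in\ZZ[q^{1/2}]$ for the weight polynomial of a variety $Y$, normalized by $w(\mathbb{A}^1)=q$.

\begin{Theorem}[Theorem~\ref{thm:irr}]\label{thm:A}
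Let $X\subset\PP^N$ be a smooth projective threefold containing a line of class $\ell$. Then the series $\sum_n w(P_n(X,7\ell))\,t^n$ is transcendental over $\QQ(q^{1/2},t)$. In particular $Z^{\rm mot}_{X,7\ell}(t)$ is not rational, even after inverting the class of the affine line.
\end{Theorem}

The theorem applies to $\PP^3$, to smooth quadric, cubic, quartic and quintic threefolds, and to the blowup of any smooth projective threefold at a point. On a Calabi--Yau threefold the specialization $q^{1/2}=-1$ is rational by Toda's theorem, so the failure is invisible to Euler characteristics.

We deduce Theorem~\ref{thm:A} from a stabilization result. Put
\begin{equation}\label{eq:D}
D(u)=\frac{(1-u^{21})\,(1+u^5+u^{11}-u^{19}-u^{25}-u^{30})}
{\prod_{i\in\{3,4,8,10,14,17,20,22\}}(1-u^i)} .
\end{equation}
Let $N_e(q)\in\QQ[q]$ be the polynomial counting the closed points of degree $e$ on $\PP^1_{\FF_q}$, and put
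\begin{equation}\label{eq:E}
\cE(u)=\exp\Big(\sum_{e\ge1}N_e(u^{-1})\log D(u^e)\Big)=1+u^2+2u^3+3u^4+3u^5+6u^6+\cdots .
\end{equation}

\begin{Theorem}[Theorem~\ref{thm:limit}]\label{thm:B}
Let $B$ be the variety of lines $L\subset X$ with $7[L]=7\ell$, and let $\nu=-K_X.\ell-2$. Then, in $\QQ(\!(q^{-1/2})\!)$,
\[
\lim_{n\to\infty}q^{-4n}\,w(P_n(X,7\ell))=w(B)\,\frac{q^{22\nu-24}}{q-1}\,\cE(q^{-1}).
\]
\end{Theorem}

If the series in Theorem~\ref{thm:A} were algebraic, this limit would be an algebraic function of $q$. However, the polynomial of degree $30$ in \eqref{eq:D} has a root inside the unit circle, and this makes $\cE$ transcendental.

The mechanism differs from the irrationality of Kapranov's zeta function found by Larsen and Lunts \cite{LL}, which weight polynomials cannot detect. It is closer to Estermann's theorem \cite{Es} on Euler products whose local factor is not a product of cyclotomic polynomials. Limits given by motivic Euler products occur in \cite{VW,Bi}, and our local count is of the kind studied in \cite{GSS}. The curves responsible for Theorem~\ref{thm:B} are the degree $7$ analogues of the thick $4$-lines of Nollet and Schlesinger \cite{NS}, and we filter them in the manner of B\u{a}nic\u{a} and Forster \cite{BF}.

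The proof has two parts. First we project to $\PP^1$, so that a stable pair becomes a vector bundle with a section and commuting twisted endomorphisms, as in Diaconescu's description of pairs on local curves \cite{Di}. A tangent space estimate then shows that, for large $n$, one kind of pair dominates $P_n(X,7\ell)$. These pairs are supported on a line and have transverse Hilbert function $(1,2,3,1)$. Second, we count such pairs over finite fields. The degree $3$ part of the transverse algebra is given by a binary cubic form, which varies in the space of sections of a very positive bundle of rank $4$. Summing over this form first turns the count into a product of local densities, which we compute exactly.

In \S\ref{sec:prelim} we fix notation and define the dominant pairs. The dimension estimate occupies \S\ref{sec:dim}. In \S\ref{sec:calc} we compute the local density and prove both theorems. The ground field is $\CC$ unless another one is specified.

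\section{Preliminaries}\label{sec:prelim}

We fix $X\subset\PP^N$, $\ell$, $B$ and $\nu$ as in the introduction. The variety $B$ is projective and nonempty, and the normal bundle of every line in $B$ has degree $\nu$.

\begin{definition}
A \emph{stable pair} $(F,s)$ on $X$ is a pure one-dimensional sheaf $F$ with a section $s\colon\cO_X\to F$ whose cokernel is zero-dimensional. The fine moduli space of stable pairs with $[F]=\beta$ and $\chi(F)=n$ is denoted by $P_n(X,\beta)$.
\end{definition}

The space $P_n(X,\beta)$ is projective, and it is empty for $n\ll0$ \cite{PT}. Stable pairs have no nontrivial automorphisms. They are the one-dimensional quotient husks of $\cO_X$, so for a projective family of threefolds over a noetherian base the pairs with a fixed Hilbert polynomial form an algebraic space of finite type \cite{Ko}. We abbreviate $P_n=P_n(X,7\ell)$.

\begin{definition}
The \emph{weight polynomial} of a variety $Y$ is $w(Y)=E_Y(-q^{1/2},-q^{1/2})$, where $E_Y$ is the compactly supported Hodge--Deligne polynomial.
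\end{definition}

The map $w$ is a ring homomorphism on $K_0(\mathrm{Var}_\CC)$, so it is defined for constructible sets. If $Y$ is nonempty, then $w(Y)$ is nonzero of degree $\dim Y$ in $q$. We use the following theorem of Katz.

\begin{lemma}[{\cite[Theorem 6.1.2]{Kz}}]\label{lem:katz}
Let $R\subset\CC$ be a finitely generated ring, let $Y_i$ be finitely many separated $R$-schemes of finite type, and let $c_i\in\ZZ$. If $\sum c_i\,\#Y_i(\FF_q)=0$ for every homomorphism from $R$ to a finite field $\FF_q$, then $\sum c_i\,w(Y_{i,\CC})=0$.
\end{lemma}

By taking products with affine spaces and clearing denominators, we may allow $c_i\in\QQ[q^{\pm1}]$.

The rest of this section is valid over any perfect field. Let $L\subset X$ be a line with normal bundle of degree $\nu$. Let $V$ be its conormal bundle, $\eta$ its generic point, and $\fm\subset\cO_{X,\eta}$ the maximal ideal. We write $S^iV$ for the symmetric powers, so that $\fm^i/\fm^{i+1}=S^iV_\eta$.

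\begin{definition}
A stable pair $(F,s)$ is \emph{thick along $L$} if $F$ is set-theoretically supported on $L$ and $F_\eta=\cO_{X,\eta}/J$, where $\fm^4\subset J\subset\fm^3$ and $\fm^3/J$ has length one.
\end{definition}

Filter such an $F$ by the subsheaves of sections whose germ at $\eta$ lies in $\fm^iF_\eta$. The graded pieces $M_0,M_1,M_2,M_3$ are vector bundles on $L$ of ranks $1,2,3,1$. For $i\le2$, the section $s$ identifies $(M_i)_\eta$ with $S^iV_\eta$. It also gives a nonzero linear form $Q\colon S^3V_\eta\to(M_3)_\eta$ with kernel $J/\fm^4$. Taking products inside the symmetric algebra of $V_\eta$, we have
\begin{equation}\label{eq:graded}
\cO_L\subset M_0,\qquad VM_0\subset M_1,\qquad VM_1\subset M_2,\qquad Q(VM_2)\subset M_3 .
\end{equation}

\begin{definition}
The \emph{defect} of a thick pair is $r=\sum_{i=0}^2h^0(M_i/S^iV)\ge0$. We denote by $T_{n,r}\subset P_n$ the set of pairs of defect $r$ which are thick along some line in $B$.
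\end{definition}

The set $T_{n,r}$ is constructible, as one sees by stratifying $P_n$ until the support and the filtration form flat families. The same holds for a family of threefolds. We have $\sum_{i\le2}\chi(S^iV)=6-4\nu$. Hence, if $M_3\simeq\cO_L(j)$, then
\begin{equation}\label{eq:n}
n=7-4\nu+r+j .
\end{equation}

\section{Stable pairs of large Euler characteristic}\label{sec:dim}

In this section, $O(1)$ denotes a quantity bounded in terms of $N$, $\nu$ and the degree $d$ of the pairs. We will only need $d=7$.

\subsection{Projection to the projective line}\label{sec:proj}

Let $(F,s)$ be a stable pair of degree $d$ with $\chi(F)=n$ and reduced support $C$. Choose coordinates $z_0,\dots,z_N$ on $\PP^N$ such that
\begin{itemize}
\item[(a)] $z_0$ and $z_1$ have no common zero on $C$;
\item[(b)] the rational map $z=(z_0:z_1)\colon X\dashrightarrow\PP^1$ is smooth at the generic points of $C$.
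\end{itemize}
General coordinates have these properties. For fixed coordinates, they are open conditions on the pair. Indeed, given (a), condition (b) says that $C$ meets the critical locus of $z$ in a finite set.

The complement of $\{z_0=z_1=0\}$ in $\PP^N$ is the total space of $\cO_{\PP^1}(1)^{\oplus(N-1)}$. So the pair is equivalent to the following data:
\begin{itemize}
\item a vector bundle $E=z_*F$ on $\PP^1$ of rank $d$ with $\chi(E)=n$;
\item commuting maps $\phi_2,\dots,\phi_N\colon E\to E(1)$ satisfying the equations of $X$;
\item a section $s\in H^0(E)$ which generically generates $E$ under the $\phi_i$.
\end{itemize}
Let $K=\CC(\PP^1)$, and let $S$ be the generic fibre of $z$ on $X\setminus\{z_0=z_1=0\}$. This is an affine surface over $K$. The generic fibre $E_K$ is a quotient of $\cO_S$ of dimension $d$, supported at smooth points of $S$.

Split $E$ into line bundles and list their degrees in increasing order. Break the list wherever two consecutive degrees differ by at least $2$. This gives a decomposition into blocks
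\[
E=E_1\oplus\cdots\oplus E_h .
\]
Let $m_k$ be the rank of $E_k$ and let $b_k$ be its smallest degree. All degrees in $E_k$ lie between $b_k$ and $b_k+d-1$. Since $\Hom(E_k,E_l(1))=0$ for $l<k$, the subbundles $E_{>l}=\bigoplus_{k>l}E_k$ are invariant under $\phi$. We obtain $\cO_S$-modules
\[
A_l=(E/E_{>l})_K,\qquad G_k=(E_{\ge k}/E_{>k})_K ,
\]
and each $A_l$ is a quotient of $\cO_S$. Put
\[
\epsilon_{kl}=\dim_K\Ext^2_S(A_l,G_k),\qquad \epsilon_{k0}=0 .
\]

The monomials of degree less than $d$ in the $\phi_i$, applied to $s$, span $E_K$. Thus some $\cO(-i)$ with $0\le i<d$ maps nontrivially to $\cO(b_1)$, and $b_1\ge1-d$. It follows that
\begin{equation}\label{eq:budget}
h^0(E)\le n+O(1),\qquad
\sum_{l<k}m_k(b_{l+1}-b_l)=\sum_k m_k(b_k-b_1)\le n+O(1).
\end{equation}

\subsection{A tangent space estimate}

For fixed $E$, let
\[
H_E\subset H^0(\End E(1))^{N-1}\times H^0(E)
\]
be the closed subscheme on which the $\phi_i$ commute and satisfy the equations of $X$.

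\begin{lemma}\label{lem:tangent}
At a point $(\phi,s)$ coming from a stable pair satisfying {\rm(a)} and {\rm(b)},
\[
\dim T_{(\phi,s)}H_E-\dim\Aut(E)\le n+\sum_{l<k}\epsilon_{kl}\,(b_{l+1}-b_l)+O(1).
\]
\end{lemma}

\begin{proof}
The tangent space is $H^0(E)\oplus\cZ$, where $\cZ$ consists of the $\psi\in H^0(\End E(1))^{N-1}$ satisfying the linearized relations. Write $\psi_{kl}\in\Hom(E_l,E_k(1))^{N-1}$ for the blocks of $\psi$. They vanish for $k<l$. The diagonal blocks vary in a space of bounded dimension, so it suffices to estimate the subspace $\cZ'\subset\cZ$ on which they vanish.

The linearized relations make sense in any bimodule over the algebra generated by the $\phi_i$, and they are compatible with bimodule maps. Let $\cZ_{kl}\subset\Hom_K(A_l,G_k)^{N-1}$ be their space of solutions in the bimodule $\Hom_K(A_l,G_k)$, and put $\zeta_{kl}=\dim_K\cZ_{kl}$. A solution is the same as an $\cO_S$-module structure on $G_k\oplus A_l$ making it an extension of $A_l$ by $G_k$. Hence there is an exact sequence
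\[
0\to\Hom_S(A_l,G_k)\to\Hom_K(A_l,G_k)\to\cZ_{kl}\to\Ext^1_S(A_l,G_k)\to0 .
\]
The Euler form vanishes on modules of finite length supported at smooth points of a surface. Therefore
\begin{equation}\label{eq:zeta}
\zeta_{kl}=(m_1+\cdots+m_l)\,m_k+\epsilon_{kl}.
\end{equation}

For nonzero $\psi\in\cZ'$, let $k$ be the smallest index for which some $\psi_{kl}$ is nonzero, and let $l<k$ be the largest such index for this $k$. Then $\psi$ takes values in $E_{\ge k}$. Its reduction modulo $E_{>k}$ factors through $E/E_{>l}$ and gives an element of $\cZ_{kl}$. The restriction map $\cZ_{kl}\to\Hom_K(G_l,G_k)^{N-1}$ has kernel $\cZ_{k,l-1}$. So the generic value of the leading block $\psi_{kl}$ lies in a fixed subspace of dimension $\zeta_{kl}-\zeta_{k,l-1}$.

Now $\psi_{kl}$ is a section of a sum of line bundles of degree at most $b_k-b_l+d$. The fixed subspace projects injectively to the generic fibre of $\zeta_{kl}-\zeta_{k,l-1}$ of these summands. So the possible leading blocks span a space of dimension at most $(\zeta_{kl}-\zeta_{k,l-1})(b_k-b_l+d+1)$. Filtering $\cZ'$ by the position of the leading block and using \eqref{eq:zeta}, we get
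\[
\dim\cZ\le\sum_{l<k}\big(m_lm_k+\epsilon_{kl}-\epsilon_{k,l-1}\big)(b_k-b_l)+O(1).
\]
On the other hand, $\dim\Aut(E)=\sum_{l<k}m_lm_k(b_k-b_l)+O(1)$. For each $k$, summation by parts gives
\[
\sum_{l<k}(\epsilon_{kl}-\epsilon_{k,l-1})(b_k-b_l)=\sum_{l<k}\epsilon_{kl}(b_{l+1}-b_l).
\]
The lemma now follows from the first inequality in \eqref{eq:budget}.
\end{proof}

\subsection{Degree seven}

\begin{lemma}\label{lem:HB}
Let $d=7$. Then $\epsilon_{kl}\le2m_k$ for all $l<k$, with one possible exception. In the exceptional case $(k,l)=(h,h-1)$, $m_h=1$ and $\epsilon_{kl}\le3$, the pair is thick along a line, and $E_h$ corresponds to $M_3$.
\end{lemma}

\begin{proof}
Extend scalars to $\overline K$. Let $P$ be a point of the support of $A_l$, and write $(A_l)_P=\cO_P/I$. The minimal free resolution has the form
\[
0\to\cO_P^{\tau}\to\cO_P^{\tau+1}\to\cO_P\to\cO_P/I\to0 .
\]
So the contribution of $P$ to $\Ext^2(A_l,G_k)$ is a quotient of $(G_k)_P^{\tau}$. By the Hilbert--Burch theorem, $I$ is generated by the $\tau\times\tau$ minors of a matrix with entries in $\fm_P$. Thus $I\subset\fm_P^\tau$, and $\cO_P/I$ has length at least $\tau(\tau+1)/2$.

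Since $A_l$ has length at most $6$, we have $\tau\le2$ unless $A_l=\cO_P/\fm_P^3$. In that case $\tau=3$, $l=h-1$, $k=h$ and $m_h=1$. If $G_h$ is not supported at $P$, then $\epsilon_{kl}=0$. Otherwise $\epsilon_{kl}\le 3$ and $E_K\otimes\overline K$ is local. The point $P$ is then defined over $K$, so $C$ has degree one and is a line. The ideal $J$ of $E_K$ has colength one in $\fm^3$, so it contains $\fm^4$. Finally, $E_h$ is the saturated subsheaf with generic fibre $\fm^3/J$, which is $M_3$.
\end{proof}

\begin{proposition}\label{prop:dim}
There is a constant $c$ such that, for all $n\ge0$ and $r_0\ge0$,
\[
\dim\Big(P_n\setminus\bigcup_{r\le r_0}T_{n,r}\Big)\le\max(3n,\ 4n-r_0)+c .
\]
\end{proposition}

\begin{proof}
Let $Y$ be an irreducible locally closed subset of this complement. After shrinking $Y$, we may assume that one choice of coordinates satisfies (a) and (b) for all pairs in $Y$, and that the bundle $E$ is constant up to isomorphism. The preimage of $Y$ in $H_E$ surjects onto $Y$, and the fibres are free $\Aut(E)$-orbits. So it is enough to bound the right-hand side of Lemma~\ref{lem:tangent} at every point of $Y$.

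Outside the exceptional case of Lemma~\ref{lem:HB}, it is at most $3n+O(1)$ by \eqref{eq:budget}. In the exceptional case there is one further term, $b_h-b_{h-1}$. The pair then lies in $T_{n,r}$ for some $r>r_0$, and $b_h=\deg M_3=n-r+O(1)$ by \eqref{eq:n}. Since $b_{h-1}\ge-6$, the total is at most $4n-r_0+O(1)$.
\end{proof}

\section{Calculation of the limit}\label{sec:calc}

\subsection{Lattices with given graded pieces}\label{sec:lattices}

In \S\ref{sec:lattices} and \S\ref{sec:density} the notation is local. Let $\cO=\FF_q[\![\pi]\!]$, let $K$ be its fraction field, and let $V=\cO x\oplus\cO y$. A nonzero linear form $Q\colon S^3V_K\to K$ defines a graded algebra
\[
A=A_0\oplus A_1\oplus A_2\oplus A_3=K\oplus V_K\oplus S^2V_K\oplus K ,
\]
which is a quotient of $K[x,y]$. We call a full $\cO$-lattice $M\subset A$ \emph{admissible} if it contains $1$ and is stable under multiplication by $x$ and $y$. Its graded pieces $M_i=(M\cap A_{\ge i})/(M\cap A_{>i})\subset A_i$ satisfy the inclusions \eqref{eq:graded}.

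Conversely, fix lattices $M_i\subset A_i$ satisfying \eqref{eq:graded}. Define integers $a$, $e_1\ge e_2$, $\lambda_1$, $\lambda_2$, $f$, all nonnegative, by
\begin{gather*}
M_0=\pi^{-a}\cO,\qquad \pi^aM_1/V\simeq\cO/\pi^{e_1}\oplus\cO/\pi^{e_2},\qquad Q(VM_2)=\pi^fM_3,\\
\lambda_1=e_1+e_2,\qquad \lambda_2=\len(\pi^aM_2/S^2V).
\end{gather*}

\begin{lemma}\label{lem:kappa}
The number of admissible lattices with graded pieces $M_0,\dots,M_3$ is
\[
\kappa=q^{\,6a+2\lambda_1+\lambda_2+\min(e_2,f)} .
\]
\end{lemma}

\begin{proof}
We first reduce to $a=0$. Put $\fn=A_{\ge1}$, which has dimension $6$. Consider the pairs $(M,\varepsilon)$, where $M$ is admissible with the given graded pieces and $\varepsilon\in1+\fn$ satisfies $\pi^{-a}\varepsilon\in M$. For fixed $M$, these $\varepsilon$ form a coset of $\pi^a(M\cap\fn)$.

The lattice $M'=\pi^a\varepsilon^{-1}M$ is admissible with graded pieces $\pi^aM_i$, and the condition $1\in M$ becomes
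\[
\varepsilon^{-1}\in1+\pi^{-a}(M'\cap\fn).
\]
So $(M,\varepsilon)\mapsto(M',\varepsilon)$ is a bijection onto the pairs satisfying this condition. Inversion on $1+\fn$ preserves additive Haar measure, because it is triangular with diagonal $-1$. The volume of a lattice in $\fn$ depends only on its graded pieces. Comparing the volumes of the two sets of pairs, we find that the number of $M$ is $q^{6a}$ times the number of $M'$.

Now let $a=0$. Then $M=\cO\oplus N$, where $N\subset\fn$ contains $V$ and is stable under $x$ and $y$. The lattice $N_2=N\cap A_{\ge2}$ is the graph of some $\gamma\in\Hom(M_2,A_3/M_3)$. It is automatically stable, because $Q(VM_2)\subset M_3$. The lattice $N$ is then the graph of some $\beta\in\Hom(M_1/V,A_{\ge2}/N_2)$. Let $\beta_2\in\Hom(M_1/V,A_2/M_2)$ be the map induced by $\beta$. The lattice $N$ is stable if and only if
\begin{equation}\label{eq:compat}
\gamma(zv)=Q\big(z\,\beta_2(v)\big)\ \text{ in }A_3/M_3\qquad\text{for all }z\in V,\ v\in M_1 .
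\end{equation}
We choose $\beta_2$, $\gamma$ and $\beta$ in this order, using that $K/\cO$ is an injective $\cO$-module.

There are $q^{3\lambda_1}$ homomorphisms $\beta_2$. The kernel of $V\otimes M_1\to VM_1$ is generated by $\pi^{-e_2}(x\otimes y-y\otimes x)$. So \eqref{eq:compat} has a solution $\gamma$ if and only if
\[
Q\big(x\,\beta_2(\pi^{-e_2}y)-y\,\beta_2(\pi^{-e_2}x)\big)=0 .
\]
The left-hand side is additive in $\beta_2$. The two values of $\beta_2$ appearing in it are arbitrary elements of $\pi^{-e_2}M_2/M_2$, so its image is $(\pi^{f-e_2}M_3+M_3)/M_3$. Hence $q^{3\lambda_1-e_2+\min(e_2,f)}$ of the $\beta_2$ satisfy the condition.

For each of these, $\gamma$ is prescribed on $VM_1$. We have $\len(VM_1/S^2V)=2e_1+e_2$, so there are $q^{\lambda_2-2e_1-e_2}$ choices of $\gamma$. Finally, the surjection $A_{\ge2}/N_2\to A_2/M_2$ has kernel $A_3/M_3\simeq K/\cO$, so $\beta_2$ has $q^{\lambda_1}$ lifts $\beta$. The product of the three numbers is $q^{2\lambda_1+\lambda_2+\min(e_2,f)}$.
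\end{proof}

\subsection{The local density}\label{sec:density}

Give the space of forms $Q$ the Haar measure for which $\Hom(S^3V,\cO)$ has volume one. Take $M_3=\cO$ and define
\begin{equation}\label{eq:deltadef}
\delta(q,t)=\sum_{M_0,M_1,M_2}t^{\sum_{i\le2}\len(M_i/S^iV)}\int_{Q(VM_2)\subset\cO}\kappa\;dQ ,
\end{equation}
where the sum is over lattices satisfying the first three inclusions in \eqref{eq:graded}.

We call a lattice $U$ with $V\subset U\subset V_K$ \emph{cyclic of length $e$} if $U/V\simeq\cO/\pi^e$. For $e\ge1$ there are $(q+1)q^{e-1}$ of these.

\begin{lemma}\label{lem:triple}
Let $U$ and $U'$ be cyclic of lengths $e$ and $e'$, and put $c=\len((U\cap U')/V)$. Then $\len(VUU'/S^3V)=3e+3e'-c$.
\end{lemma}

\begin{proof}
We may assume that $e\ge e'$. Choose the basis $x,y$ of $V$ so that $U=V+\cO\pi^{-e}x$ and $U'=V+\cO\pi^{-e'}\xi$, where $\xi=x+\pi^cy$. Then
\[
VUU'=S^3V+\pi^{-e}x\,S^2V+\pi^{-e'}\xi\,S^2V+\pi^{-e-e'}x\xi\,V ,
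\]
and $x^2\xi,\ xy\xi,\ xy^2,\ y^3$ is a basis of $S^3V$. Since $VUU'\subset\pi^{-e-e'}S^3V$, its intersection with $x\xi V_K$ is $\pi^{-e-e'}x\xi V$. This contributes $2(e+e')$ to the length.

The image of $VUU'$ modulo $x\xi V_K$ is generated by $y^3$, $\pi^{-e}xy^2$ and $\pi^{-e'}(xy^2+\pi^cy^3)$. So it has the basis $\pi^{-e}xy^2,\ \pi^{c-e'}y^3$, and it contributes $e+e'-c$.
\end{proof}

\begin{proposition}\label{prop:delta}
We have
\[
\delta(q,t)=\frac{(1-q^{-1}t^5)\,\big(1+q^{-1}t+qt^3-qt^5-q^3t^7-q^2t^8\big)}
{(1-t)(1-qt)(1-t^2)(1-q^2t^3)(1-q^2t^4)(1-t^5)(1-q^3t^5)(1-q^2t^6)} .
\]
In particular $\delta(u^{-1},u^4)=D(u)$.
\end{proposition}

\begin{proof}
The domain of integration in \eqref{eq:deltadef} has volume $q^{-\len(VM_2/S^3V)}$, and the proportion of it on which $f\ge i$ is $q^{-4i}$. So the average of $q^{\min(e_2,f)}$ over the domain is $1+(1-q^{-1})\sum_{i=1}^{e_2}q^{-3i}$.

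Write $M_1=\pi^{-a-e_2}U$ and $M_2=\pi^{-a-e_2}W$. Here $U$ is cyclic of length $e=e_1-e_2$, and $W\supset VU$. We have
\begin{gather*}
\lambda_1=2e_2+e,\qquad \lambda_2=3e_2+2e+\len(W/VU),\\
\len(VM_2/S^3V)=4a+4e_2+\len(VW/S^3V),
\end{gather*}
and the exponent of $t$ in \eqref{eq:deltadef} is $6a+\lambda_1+\lambda_2$. By Lemma~\ref{lem:kappa}, the sum over $a$ contributes $(1-q^2t^6)^{-1}$. The sum over $e_2$ contributes
\[
\sum_{e_2\ge0}(q^3t^5)^{e_2}\Big(1+(1-q^{-1})\sum_{i=1}^{e_2}q^{-3i}\Big)=\frac{1-q^{-1}t^5}{(1-q^3t^5)(1-t^5)} .
\]
The remaining factor is $\sum_U(q^4t^3)^eJ_U$, where
\[
J_U=\sum_{W\supset VU}(qt)^{\len(W/VU)}\vol\{Q: Q(VW)\subset\cO\}.
\]

To compute $J_U$, we exchange the sum and the integral. Fix $Q$ such that $(v,v')\mapsto Q(vv')$ defines a pairing $V\times VU\to\cO$. Outside a set of measure zero this pairing has rank two. Its Smith normal form then gives a finite module $T$ with
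\begin{align*}
\{v'\in S^2V_K: Q(Vv')\subset\cO\}/VU&\simeq K/\cO\oplus T,\\
\{v\in V_K: Q(v\,VU)\subset\cO\}/V&\simeq T .
\end{align*}
A finite submodule of $K/\cO\oplus T$ is determined by its intersection $\pi^{-i}\cO/\cO$ with $K/\cO$, its image $T'\subset T$, and one of the $\#T'$ homomorphisms $T'\to K/\pi^{-i}\cO$. Therefore
\[
\sum_{\substack{W\supset VU\\ Q(VW)\subset\cO}}(qt)^{\len(W/VU)}
=\frac1{1-qt}\sum_{\substack{V'\supset V\\ Q(VUV')\subset\cO}}(q^2t)^{\len(V'/V)} ,
\]
where $V'$ runs over lattices in $V_K$. Integrating over $Q$ gives
\[
J_U=\frac1{1-qt}\sum_{V'\supset V}(q^2t)^{\len(V'/V)}\,q^{-\len(VUV'/S^3V)} .
\]
Write $V'=\pi^{-i}U'$ with $U'$ cyclic of length $e'$. The sum over $i$ contributes $(1-t^2)^{-1}$. By Lemma~\ref{lem:triple},
\[
\sum_U(q^4t^3)^eJ_U=\frac{1}{(1-qt)(1-t^2)}\sum_{U,U'}y_1^{e}\,y_2^{e'}\,q^{c},
\qquad y_1=qt^3,\quad y_2=q^{-1}t .
\]

Now use $q^c=1+\sum_{i=1}^c(q^i-q^{i-1})$. We have $c\ge i$ if and only if $U$ and $U'$ contain a common cyclic lattice of length $i$, and this lattice is then unique. For $e\ge i\ge1$, a cyclic lattice of length $i$ lies in $q^{e-i}$ cyclic lattices of length $e$. Hence
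\begin{align*}
\sum_{U,U'}y_1^{e}y_2^{e'}q^{c}
&=\frac{(1+y_1)(1+y_2)+\sum_{i\ge1}(q^2-1)q^{2i-2}(y_1y_2)^i}{(1-qy_1)(1-qy_2)}\\
&=\frac{1+y_1+y_2-q^2y_1y_2(y_1+y_2+y_1y_2)}{(1-qy_1)(1-qy_2)(1-q^2y_1y_2)} .
\end{align*}
Substituting the values of $y_1$ and $y_2$ and collecting the factors gives the formula.
\end{proof}

\begin{remark}
As a check, setting $q=1$ gives
\[
\delta(1,t)=\frac1{(1-t)^3(1-t^3)^2(1-t^5)} .
\]
This is the hook formula for reverse plane partitions of shape $(3,2,1)$. These index the torus fixed local pairs on the curve $(x,y)^3=0$.
\end{remark}

\subsection{Counting thick pairs}

Define $a_r(q)\in\QQ[q^{\pm1}]$ by
\begin{equation}\label{eq:ar}
\sum_{r\ge0}a_r(q)\,t^r=\exp\Big(\sum_{e\ge1}N_e(q)\log\delta(q^e,t^e)\Big).
\end{equation}
When $q$ is a prime power, this series is the product of the local densities over all closed points of $\PP^1_{\FF_q}$.

\begin{proposition}\label{prop:thick}
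For each $r\ge0$,
\[
\lim_{n\to\infty}q^{-4n}\,w(T_{n,r})=w(B)\,\frac{q^{22\nu-24}}{q-1}\,q^{-4r}a_r(q).
\]
\end{proposition}

\begin{proof}
Spread out $X$ and $B$ over a finitely generated ring $R\subset\CC$, so that $X$ is smooth over $R$ and all lines in $B$ have normal degree $\nu$. Fix a homomorphism $R\to\FF_q$ and a line $L\in B(\FF_q)$, with conormal bundle $V$. Let $\theta_n(L)$ be the number of pairs over $\FF_q$ which are thick along $L$, with Euler characteristic $n$ and defect $r$. Define $j$ by \eqref{eq:n}.

Such a pair, together with one of the $q-1$ isomorphisms $M_3\simeq\cO_L(j)$, determines bundles $M_0,M_1,M_2$ and a nonzero map $Q\colon VM_2\to\cO_L(j)$. In turn, $Q$ determines the algebra $F_\eta=\cO_{X,\eta}/J$. The pair is recovered from its stalks $F_p\subset F_\eta$. These are arbitrary finitely generated $\cO_{X,p}$-submodules containing $1$, equal to the image of $\cO_{X,p}$ for almost all $p$.

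The stalks can be specified after completion. Choose an isomorphism $\widehat\cO_{X,p}\simeq\widehat\cO_{L,p}[\![x,y]\!]$ in which $x,y$ generate the ideal of $L$. Since $\fm^4\subset J\subset\fm^3$, it identifies $F_\eta\otimes_{\cO_{X,p}}\widehat\cO_{X,p}$ with the graded algebra $A$ of \S\ref{sec:lattices}. It identifies the possible stalks with the admissible lattices. Thus
\begin{equation}\label{eq:theta}
(q-1)\,\theta_n(L)=\sum_{M_0,M_1,M_2}\ \ \sum_{0\ne Q\in\Hom(VM_2,\cO_L(j))}\ \prod_{p\in L}\kappa_p .
\end{equation}
Here $\kappa_p$ is given by Lemma~\ref{lem:kappa} with $q^{\deg p}$ in place of $q$. The outer sum runs over the finitely many triples of defect $r$ satisfying the first three inclusions in \eqref{eq:graded}.

We extend the inner sum to $Q=0$ by setting $f=\infty$. This changes \eqref{eq:theta} by a quantity independent of $n$. The product $\prod\kappa_p$ depends only on the restriction of $Q$ to the divisor $\Delta=\sum_pe_2(p)\,p$, which has degree at most $r$. Moreover $h^0(VM_2/S^3V)\le2r$, and only finitely many splitting types of $V$ occur over $B$. So there is an $n_0$, depending on $r$ but not on $q$ or $L$, such that
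\[
H^1\big((VM_2)^\vee(j)(-\Delta)\big)=0\qquad\text{for }n\ge n_0 .
\]
For such $n$, the restrictions $Q|_\Delta$ are uniformly distributed, and
\[
\dim\Hom(VM_2,\cO_L(j))=4(j+1)+6\nu-h^0(VM_2/S^3V).
\]
Hence the extended inner sum is $q^{4(j+1)+6\nu}$ times the product over $p$ of the integrals in \eqref{eq:deltadef}. By \eqref{eq:n}, we have $4(j+1)+6\nu=4n-4r+22\nu-24$. Summing over $M_0,M_1,M_2$, we conclude that
\[
(q-1)\,\theta_n(L)-q^{4n-4r+22\nu-24}\,a_r(q)
\]
is independent of $n\ge n_0$.

Take the difference for $n+1$ and $n$, and sum over $L\in B(\FF_q)$. This gives
\[
(q-1)\big(\#T_{n+1,r}(\FF_q)-\#T_{n,r}(\FF_q)\big)=\#B(\FF_q)\,(q^4-1)\,q^{4n-4r+22\nu-24}\,a_r(q).
\]
For each $n\ge n_0$, we stratify the constructible sets $T_{n,r}$ and $T_{n+1,r}$ by schemes and apply Lemma~\ref{lem:katz}. The same identity then holds for weight polynomials. It follows that
\[
w(T_{n,r})-w(B)\,\frac{q^{4n-4r+22\nu-24}}{q-1}\,a_r(q)
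\]
is independent of $n\ge n_0$. Dividing by $q^{4n}$ gives the result.
\end{proof}

\begin{Theorem}\label{thm:limit}
In $\QQ(\!(q^{-1/2})\!)$ we have
\[
\lim_{n\to\infty}q^{-4n}\,w(P_n(X,7\ell))=w(B)\,\frac{q^{22\nu-24}}{q-1}\,\cE(q^{-1}).
\]
\end{Theorem}

\begin{proof}
Every monomial $q^it^r$ in the expansion of $\delta(q,t)$ has $i\le r$, and $N_e$ has degree $e$. So $a_r(q)$ has degree at most $2r$. We may therefore substitute $t=q^{-4}$ in \eqref{eq:ar}, and Proposition~\ref{prop:delta} gives $\sum_rq^{-4r}a_r(q)=\cE(q^{-1})$.

By Proposition~\ref{prop:dim}, the difference
\[
q^{-4n}w(P_n)-\sum_{r\le r_0}q^{-4n}w(T_{n,r})
\]
has degree at most $c-\min(n,r_0)$ in $q$. We let $n\to\infty$, using Proposition~\ref{prop:thick}, and then let $r_0\to\infty$.
\end{proof}

\begin{example}
For $X=\PP^3$ we have $\nu=2$ and $w(B)=1+q+2q^2+q^3+q^4$. So for large $n$,
\[
w(P_n(\PP^3,7))=q^{4n+23}\big(1+2q^{-1}+5q^{-2}+9q^{-3}+17q^{-4}+28q^{-5}+46q^{-6}+\cdots\big).
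\]
For a general quintic threefold we have $\nu=-2$ and $w(B)=2875$. So $w(P_n(X,7\ell))$ has leading term $2875\,q^{4n-69}$ for large $n$.
\end{example}

\subsection{Transcendence}

\begin{lemma}\label{lem:root}
The polynomial $g(u)=1+u^5+u^{11}-u^{19}-u^{25}-u^{30}$ has a root in the open unit disc.
\end{lemma}

\begin{proof}
Write $g(u)=\prod_{i=1}^{30}(1-\alpha_iu)$. The coefficient of $u^{31}$ in $\log g(u)$ is $-\frac1{31}\sum\alpha_i^{31}$. The only way to write $31$ as a sum of numbers from $\{5,11,19,25,30\}$ is $5+5+5+5+11$, which has five orderings. So the same coefficient equals $\frac15\cdot5=1$. Thus $\sum\alpha_i^{31}=-31$. As there are only $30$ terms, some $|\alpha_i|$ exceeds $1$.
\end{proof}

\begin{proposition}\label{prop:trans}
The power series $\cE(u)$ is transcendental over $\CC(u)$.
\end{proposition}

\begin{proof}
The function $D(u)=1+O(u^3)$ is holomorphic in the open unit disc, and its zeros there are those of $g$. Let $\rho$ be a zero of smallest modulus and let $m\ge1$ be its multiplicity. By Lemma~\ref{lem:root}, we have $0<|\rho|<1$. Since $N_1(q)=q+1$,
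\[
\log\cE(u)=(1+u^{-1})\log D(u)+H(u),\qquad H(u)=\sum_{e\ge2}N_e(u^{-1})\log D(u^e).
\]
For $e\ge2$ we have $|N_e(u^{-1})|\le|u|^{-e}$ in the punctured unit disc. On compact subsets of the disc $|u|<|\rho|^{1/2}$, we also have $\log D(u^e)=O(|u|^{3e})$ uniformly in $e\ge 2$. So $H$ is holomorphic on this disc, which contains $\rho$. Near the origin,
\[
\frac{\cE'(u)}{\cE(u)}=-u^{-2}\log D(u)+(1+u^{-1})\frac{D'(u)}{D(u)}+H'(u).
\]
Continue this function along the radius towards $\rho$. Each turn around $\rho$ then adds $-2\pi i\,m\,u^{-2}$ to it. So $\cE'/\cE$ has infinitely many branches and is not algebraic. The logarithmic derivative of an algebraic function is algebraic, so $\cE$ is not algebraic either.
\end{proof}

\begin{Theorem}\label{thm:irr}
The series $Z(t)=\sum_nw(P_n(X,7\ell))\,t^n$ is transcendental over $\QQ(q^{1/2},t)$. There is no polynomial $G(t)$ with $G(0)=1$ and coefficients in $K_0(\mathrm{Var}_\CC)[[\mathbb{A}^1]^{-1}]$ such that $G(t)\,Z^{\rm mot}_{X,7\ell}(t)$ is a Laurent polynomial.
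\end{Theorem}

\begin{proof}
The Laurent series in $t$ over the complete field $\QQ(\!(q^{-1/2})\!)$ whose coefficients tend to zero form a ring. Evaluation at $t=1$ is a homomorphism on this ring. By Theorem~\ref{thm:limit}, the series $F(t)=(1-t)Z(q^{-4}t)$ belongs to it, and $F(1)$ is the limit computed there.

Suppose that $Z$ is algebraic. Then $\Pi(t,F(t))=0$ for some nonzero $\Pi\in\QQ(q^{1/2})[t,Y]$, and we may assume that $t-1$ does not divide $\Pi$. Setting $t=1$ shows that $F(1)$ is algebraic over $\QQ(q^{1/2})$. Since $w(B)\ne0$, the same is then true of $\cE(q^{-1})$. This contradicts Proposition~\ref{prop:trans}.

For the second statement, applying $w$ to such a $G(t)$ would show that $Z(t)$ is rational.
\end{proof}

\begin{remark}
The homomorphism $w$ extends to the Grothendieck ring of stacks with affine stabilizers, with values in $\QQ(q^{1/2})$. So the series is not rational over that ring either. The argument does not decide rationality over the dimensional completion of the Grothendieck ring. It also does not concern the virtual motives of refined Donaldson--Thomas theory, which are defined by vanishing cycles.
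\end{remark}

\begin{remark}
We do not determine the set of all degrees $d$ for which $Z^{\rm mot}_{\PP^3,d}(t)$ is irrational. In particular, we do not claim that $7$ is the smallest such degree.
\end{remark}

\end{document}
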